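\documentclass[twocolumn,aps,prb,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Jump-length distribution and correlation factor for diffusion
over random barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a variational description of reversible hopping, we derive the
temperature dependence of the correlation factor of tracer diffusion.
In a large class of random landscapes a jump-length distribution of
temperature independent shape, as found in simulations of
Cu$_{33}$Zr$_{67}$, forces the correlation factor to fall monotonically
on cooling. For Gaussian saddle energies of variance $v$, with an
uncorrelated part $\kappa$, the activation energy of diffusion exceeds
that of the jump rate by at least $\kappa/[(2z+4)kT]$ and at most
$2v/kT$. Here $z$ counts the moves which interfere with a given one.
The bounds hold at every temperature, for any geometry and any cutoff of
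the jump length. They apply to a single atom in a rigid matrix and, with
constants independent of the system size, to collective jumps of atoms
with hard cores. In these landscapes jump rate and diffusion cannot both
follow an Arrhenius law.
\end{abstract}
\maketitle

\section{Introduction}

Atoms in a metallic glass move by thermally activated jumps, many of
which are collective and many of which are soon undone \cite{RMP}. The
diffusion coefficient is therefore written as $D=fD_0$, where $D_0$ is
the value for a random walk with the same jumps and $f$ is the
correlation factor. In a simple crystal $f$ is a geometrical constant. In
a glass it depends on temperature, and the activation energy of diffusion
splits into two parts,
\begin{equation}
E_D=E_{\rm jump}+E_f ,\qquad E_f=-\frac{d\ln f}{d\beta},
\label{eq_split}
\end{equation}
with $\beta=1/kT$.

Kluge and Schober \cite{KS} measured both factors in a molecular dynamics
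simulation of Cu$_{33}$Zr$_{67}$. For Zr, and for Cu in the glass, they
fitted the rate of jumps of length $\ell$ by
\begin{equation}
P(T,\ell)=A\,e^{-\beta E_{\rm jump}}\,e^{-\ell/\ell_{\rm jump}},
\label{eq_KS}
\end{equation}
apart from an elastic contribution at small $\ell$. Separately they found
that $f$ falls on cooling, which takes $D$ below the Arrhenius line.

The second observation has since been made repeatedly. De Souza and Wales
traced the super-Arrhenius diffusion of a Lennard-Jones mixture to
negative correlations of successive displacements \cite{SW}, and a
similar effect was reported for ionic transport \cite{WJ}. Annamareddy
{\it et al.} found that $E_f$ makes up about 65\% of $E_D$ in
Cu$_{50}$Zr$_{50}$ and related it to the asymmetry of forward and reverse
barriers \cite{AM}.

Analytical results are mostly restricted to a single particle. For
independent Gaussian barriers of variance $v$ one has $f=e^{-\beta^2v}$
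on a chain, as in Zwanzig's rough potential \cite{Zw}, and
$f=e^{-\beta^2v/2}$ on the square lattice by duality \cite{Dy}. In three
dimensions there are weak disorder expansions \cite{DDH}, effective medium
approximations \cite{MWK} and the percolation limit at low temperature
\cite{AHL}. For a weak log-correlated potential the decay of the
diffusivity with length scale has recently been proved \cite{ABK}.
Chattopadhyay and Uberuaga \cite{CU} gave exact expressions for $E_D$ and
its temperature derivative in a general landscape. These contain
competing terms and require the solution of the transport problem. They
do not fix the sign or the size of $E_f$.

This leaves open whether the fall of $f$ is a property of particular
materials or is already implied by the jump statistics, and how fast it
has to be when many atoms move. We answer both questions for the models
specified below. The results are the monotonicity of $f$,
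Eq.~\ref{eq_mono}, and the two-sided bound on $E_f$, Eq.~\ref{eq_main}.

\section{Model details}

We consider a finite set of configurations $x$ with energies
$\epsilon(x)$ and partition function $Z=\sum_xe^{-\beta\epsilon(x)}$. A
move $m$ is possible in a subset $\Omega_m$ of the configurations. It
takes $x\in\Omega_m$ to a different configuration $x^m\in\Omega_m$, and a
second application restores $x$. The dynamics is Markovian, with the rate
\begin{equation}
c_m\,e^{\beta\epsilon(x)},\qquad c_m=\nu_m e^{-\beta E_m},
\end{equation}
for $x\to x^m$. Here $\nu_m>0$ is an attempt frequency and $E_m$ the
saddle energy. The energies are random and do not depend on temperature.
The average over them is denoted by $\langle\dots\rangle$.

One atom is tagged. A Cartesian component of its displacement in the step
$x\to x^m$ is called $d_m(x)=-d_m(x^m)$, with $d_m=0$ outside $\Omega_m$.
A cutoff as in Ref.~\onlinecite{KS} is included by setting $d_m=0$ for
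jumps shorter than $\ell_{\rm cut}$.

Two different moves $m$ and $n$ are said to commute if, for every
$x\in\Omega_m\cap\Omega_n$, both $x^m$ and $x^n$ again lie in
$\Omega_m\cap\Omega_n$, $(x^m)^n=(x^n)^m$, and neither move changes the
displacement caused by the other. Otherwise they interfere, and we write
$n\sim m$. We choose a number $z\ge3$ such that for all $m$
\begin{equation}
\sum_{n\sim m}1\le z,\qquad \sum_{n\sim m}\nu_n/\nu_m\le z .
\label{eq_z}
\end{equation}

Three cases are of interest.

(a) A single atom moves in a rigid matrix, which is the picture proposed
for Cu in Zr \cite{KS}. The configurations are sites with arbitrary
energies and a move is a jump between two sites. For coordination number
$z_0\ge3$ and equal attempt frequencies one can take $z=2z_0-2$.

(b) $N$ atoms with hard cores occupy a set of sites, and $\epsilon=0$ for
all allowed configurations. A move exchanges two atoms or shifts a chain
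of atoms into a neighboring hole and back. It may be subject to any local
steric condition. Its barrier $E_m$ belongs to the place where it occurs.
Moves in separate regions commute, so that for moves of bounded extent
$z$ does not grow with $N$.

(c) In a general many-body landscape every saddle is counted as a move of
its own. Then $z$ typically grows with $N$.

For functions of the configuration we use
$(g,h)=\frac12\sum_xg(x)h(x)$ and $\|g\|^2=(g,g)$. We put
$\nabla_m\phi(x)=\phi(x^m)-\phi(x)$ in $\Omega_m$ and $\nabla_m\phi=0$
elsewhere, so that $\|\nabla_m\phi\|\le2\|\phi\|$. If $g$ vanishes outside
$\Omega_m$ and $g(x^m)=-g(x)$, then
\begin{equation}
(g,\nabla_m\phi)=-2(g,\phi).
\label{eq_parts}
\end{equation}

Diffusion is governed by the known variational problem
\cite{Spohn,Trinkle}
\begin{equation}
\sigma=\min_\phi\sum_mc_m\|d_m+\nabla_m\phi\|^2 .
\label{eq_var}
\end{equation}
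Let $\chi$ be a minimizer and $u_m=d_m+\nabla_m\chi$. By
Eq.~\ref{eq_parts} the minimum condition is Kirchhoff's law,
\begin{equation}
\sum_mc_mu_m(x)=0\quad\mbox{for all }x .
\label{eq_kirch}
\end{equation}
The displacement of the tagged atom plus the change of $\chi$ has
therefore no drift in any configuration. In equilibrium its mean square
after a time $t$ is $2\sigma t/Z$. Since $\chi$ is bounded, the diffusion
coefficient of the sample is $\sigma/Z$. The uncorrelated value is
$\sigma_0/Z$ with $\sigma_0=\sum_mc_m\|d_m\|^2$. We assume $\sigma>0$ and
define
\begin{equation}
D=\frac{\langle\sigma\rangle}{\langle Z\rangle},\qquad
D_0=\frac{\langle\sigma_0\rangle}{\langle Z\rangle},\qquad
f=\frac{\langle\sigma\rangle}{\langle\sigma_0\rangle}\le1 .
\label{eq_D}
\end{equation}
All averages in Eq.~\ref{eq_D} are assumed to be finite. In case (b) $Z$
is not random and $D$ is the plain average over samples. Otherwise each
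sample is weighted by its partition function. This gives the value for
one large sample whenever $\sigma$ and $Z$ are self-averaging. As is known
for lattice models \cite{MWK}, $f$ does not contain the energies
$\epsilon(x)$.

The inequalities for $f$ derived below are linear in
$\langle\sigma\rangle$. They can thus be summed over the Cartesian
components and averaged over a random geometry which is independent of the
energies.

\section{Jump length distribution}

Let $N_m(\ell)$ be the number of configurations in which $m$ displaces
the tagged atom by the distance $\ell$, and let
$M_m(\beta)=\langle e^{-\beta E_m}\rangle$. The distribution of jumps per
unit time is
\begin{equation}
P(T,\ell)=\frac{1}{\langle Z\rangle}\sum_m\nu_mM_m(\beta)N_m(\ell).
\label{eq_P}
\end{equation}
If all $E_m$ have the same distribution, $P$ is a function of $T$ times a
function of $\ell$, and $D_0$ is proportional to the jump rate. In case
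(a), Gaussian saddle and site energies of equal variance make this rate
exactly Arrhenius. The dependence on $\ell$ is then set by the geometry
and can have the form of Eq.~\ref{eq_KS}.

There is a converse. Suppose that the distribution of $E_m$ depends only
on the largest distance $\ell_m$ by which $m$ can displace the tagged
atom. Suppose also that $P$ factorizes for all $\ell\ge0$ in some interval
of temperatures. For the largest $\ell$ only one function $M_m$ appears in
Eq.~\ref{eq_P}. Each lower value of $\ell_m$ brings in one further
function. By induction all $M_m$ are proportional to each other in the
interval. A Laplace transform on an interval determines its measure, and
all these measures are normalized. Hence all $E_m$ have the same
distribution. Under this assumption a temperature independent shape of $P$
is equivalent to a common distribution of the saddle energies.

We now take saddle energies of the form
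\begin{equation}
E_m=\zeta_m+\sum_{\alpha\in I_m}\xi_\alpha .
\label{eq_class}
\end{equation}
The $\zeta_m$ are jointly Gaussian with arbitrary means and covariances.
The $\xi_\alpha$ are independent of them and of each other and have
arbitrary distributions. The sets $I_m$ may overlap, as they do when the
$\xi_\alpha$ are bond energies. Independent barriers of any distribution
are a special case. With $\Gamma_m=\langle c_m\rangle/\langle Z\rangle$ we
will show that, for $\beta_2>\beta_1>0$,
\begin{equation}
\frac{D(\beta_2)}{D(\beta_1)}\le
\max_m\frac{\Gamma_m(\beta_2)}{\Gamma_m(\beta_1)} .
\label{eq_compare}
\end{equation}
For a common distribution of the $E_m$ the right hand side equals
$D_0(\beta_2)/D_0(\beta_1)$, and thus
\begin{equation}
f(\beta_2)\le f(\beta_1)
\label{eq_mono}
\end{equation}
for every cutoff, in all three cases (a) to (c).

The proof is a convexity argument of the kind used for multiplicative
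chaos \cite{Kahane}, directed polymers \cite{CY} and reinforced walks
\cite{Pou}. As a minimum of linear functions with non-negative
coefficients, $\sigma$ is concave, non-decreasing and homogeneous of
degree one in the $c_m$. We write
\[
c_m=\langle c_m\rangle\,g_m\prod_{\alpha\in I_m}h_\alpha ,
\]
where $g_m\propto e^{-\beta\zeta_m}$ and
$h_\alpha\propto e^{-\beta\xi_\alpha}$ are normalized to mean one. We go
from $\beta_2$ to $\beta_1$ one group of factors at a time.

First, the vector $g_m(\beta_2)$ is distributed as
$g_m(\beta_1)\,g'_m$. Here $g'$ is an independent copy of $g$, taken at
$(\beta_2^2-\beta_1^2)^{1/2}$. Averaging over $g'$ and using concavity, we
see that replacing $g(\beta_2)$ by $g(\beta_1)$ cannot lower
$\langle\sigma\rangle$.

Second, with all other factors fixed, $\sigma$ is a concave function
$\Phi$ of a single $h_\alpha$. Its values $h_1,h_2$ at the two
temperatures obey $h_2={\rm const}\cdot h_1^{\beta_2/\beta_1}$. So there
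is a number $h_*>0$ such that $h_2-h_1$ has the sign of $h_1-h_*$. Since
the right derivative $\Phi'$ does not increase,
\[
\Phi(h_2)-\Phi(h_1)\le\Phi'(h_1)(h_2-h_1)\le\Phi'(h_*)(h_2-h_1).
\]
The last expression has mean zero, as in the cut criterion of
Ref.~\onlinecite{KN}. Replacing $h_2$ by $h_1$ again cannot lower
$\langle\sigma\rangle$.

Finally we replace each $\langle c_m(\beta_2)\rangle$ by the larger or
equal number $\lambda\langle c_m(\beta_1)\rangle$, where $\lambda$ is the
maximal ratio of the two means. This gives
$\langle\sigma(\beta_2)\rangle\le\lambda\langle\sigma(\beta_1)\rangle$,
which is Eq.~\ref{eq_compare}.

Some condition like Eq.~\ref{eq_class} is needed. Take a ring of two
sites and two jumps of equal length and attempt frequency. Let the saddle
energies be $(0,0)$, $(\Delta,2\Delta)$ and $(2\Delta,\Delta)$ with
probabilities $\frac12$, $\frac14$ and $\frac14$. Both have the same
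distribution. With $q=e^{-\beta\Delta}$ one finds
$f=[1+2q^2/(1+q)]/[1+q(1+q)/2]$, which has a minimum and returns to one at
low temperature.

\section{Correlation factor}

From here on the saddle energies are jointly Gaussian with a common mean
$\bar E$ and a common variance $v$. Their covariance matrix $K$ is
otherwise arbitrary. Let $\kappa>0$ be such that $K-\kappa{\bf 1}$ is
positive semidefinite, i.e.\ each saddle has an independent component of
variance $\kappa$. For independent saddles $\kappa=v$. Our main result is
that at every temperature
\begin{equation}
\max\left\{\frac{\kappa}{(2z+4)kT},\;
\frac{\kappa}{4kT}-\frac32kT\ln z\right\}
\le E_f\le\frac{2v}{kT}.
\label{eq_main}
\end{equation}
In this section we derive the upper bound and an entropy inequality. The
lower bounds follow in the next section.

Put $X_m=\bar E-E_m$. A factor common to all $c_m$ does not affect $f$, so
we may take
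\[
c_m=\nu_m\exp(\beta X_m-\beta^2v/2),\qquad\langle c_m\rangle=\nu_m .
\]
Then $f$ is proportional to $S=\langle\sigma\rangle$, with a constant
independent of $\beta$. The contribution of move $m$ to $\sigma$ is
$W_m=c_m\|u_m\|^2$. The $u_m$ are rational functions of the $c_n$, and
$W_m\le\sigma_0$. Together with Eq.~\ref{eq_du} this bounds $u_m$ and its
derivatives by exponentials of $|X|$, which justifies the
differentiations and partial integrations below.

Consider families $g=(g_m)$ of functions, with the scalar product
$g\cdot h=\sum_m(g_m,h_m)$. Let $Y$ be the orthogonal projection onto the
families $(\sqrt{c_m}\nabla_m\phi)$. In network theory this is the
transfer current matrix \cite{LP}. Let $a^n$ be the family whose only
non-zero member is $\sqrt{c_n}u_n$, at place $n$. The matrix
\[
G_{mn}=a^m\cdot Ya^n=Ya^m\cdot Ya^n
\]
is positive semidefinite.

We apply $\partial_n=\partial/\partial X_n$ to the minimum condition
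$\sum_mc_m(u_m,\nabla_m\phi)=0$. Since
$\partial_nu_m=\nabla_m\partial_n\chi$, the result is
\begin{equation}
\left(\sqrt{c_m}\,\partial_nu_m\right)_m=-\beta\,Ya^n .
\label{eq_du}
\end{equation}
In particular $\partial_nW_m=\beta\delta_{mn}W_m-2\beta G_{mn}$. Because
$\sigma$ is stationary in $\phi$,
\[
\frac{dS}{d\beta}=\sum_m\langle(X_m-\beta v)W_m\rangle .
\]
This is the averaged form of the slope formula of Ref.~\onlinecite{CU}.
Gaussian integration by parts,
$\langle X_mW_m\rangle=\sum_nK_{mn}\langle\partial_nW_m\rangle$, cancels
the term $\beta v$ and leaves
\begin{equation}
E_f=\frac{2\beta}{S}\Big\langle\sum_{m,n}K_{mn}G_{mn}\Big\rangle .
\label{eq_Ef}
\end{equation}
Writing $K_{mn}=\sum_\alpha b^\alpha_mb^\alpha_n$ we have
\[
\sum_{m,n}K_{mn}G_{mn}=\sum_\alpha\Big|Y\sum_mb^\alpha_ma^m\Big|^2
\le\sum_{\alpha,m}(b_m^\alpha)^2W_m=v\sigma .
\]
This proves the upper bound in Eq.~\ref{eq_main}.

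For a lower bound we have to know which surroundings are typical for the
jumps that carry the diffusion. For a function $F$ of the energies define
$\langle F\rangle_m=\langle c_mF\rangle/\nu_m$. This is the average seen
from an arbitrary jump of type $m$. It is Gaussian, with covariance $K$
and a shifted mean. For a quantity $g_m$ attached to each move define
\[
Q[g]=\frac1S\sum_m\langle W_m\,g_m\rangle .
\]
This is a normalized average in which each move counts with its
contribution to diffusion. Terms with $W_m=0$ are omitted.

Gross's logarithmic Sobolev inequality \cite{Gross} states that for any
Gaussian measure of covariance $K$, and locally Lipschitz $F$,
\[
\Big\langle F^2\ln\frac{F^2}{\langle F^2\rangle_m}\Big\rangle_m
\le2\Big\langle\sum_{n,p}K_{np}\,\partial_nF\,\partial_pF\Big\rangle_m .
\]
Inequalities of this type have served to bound fluctuations in random
conductors \cite{MO}. We take $F=\|u_m\|$. By the Cauchy-Schwarz inequality
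the sum on the right is at most
$\sum_{n,p}K_{np}(\partial_nu_m,\partial_pu_m)$. Equation~\ref{eq_du}
gives
\[
\sum_mc_m(\partial_nu_m,\partial_pu_m)=\beta^2G_{np}.
\]
Multiplying by $\nu_m/S$ and summing over $m$, we thus meet the same
expression as in Eq.~\ref{eq_Ef}:
\begin{equation}
Q[\ln\rho]\le\beta E_f,\qquad
\rho_m=\frac{\|u_m\|^2}{\langle\|u_m\|^2\rangle_m}.
\label{eq_entropy}
\end{equation}
The relative entropy of the two ways of averaging is at most $E_f/kT$.

For positive $g_m$, Jensen's inequality gives
$Q[\ln g]\le Q[\ln\rho]+\ln Q[g/\rho]$. Moreover
$Q[g/\rho]\le\sum_m\langle W_m\rangle\langle g_m\rangle_m/S$. Hence
\begin{equation}
Q[\ln g]\le\beta E_f+\ln\max_m\langle g_m\rangle_m .
\label{eq_gibbs}
\end{equation}

\section{Interfering moves}

At low temperature a typical jump is much faster than the moves which
interfere with it. We now show that such jumps cannot carry the diffusion.
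The two averages must then differ, and Eq.~\ref{eq_gibbs} turns the
difference into a lower bound on $E_f$.

The many distant moves are removed by a discrete Bochner identity, a
device known from estimates of spectral gaps \cite{BCDP}. Let $m$ and $n$
commute. On $\Omega_m\cap\Omega_n$ both $\nabla_nu_m$ and $\nabla_mu_n$
equal
\[
\chi((x^m)^n)-\chi(x^m)-\chi(x^n)+\chi(x),
\]
and elsewhere both vanish. Using Eq.~\ref{eq_parts} twice,
\begin{equation}
\|\nabla_nu_m\|^2=-2(\nabla_nu_m,u_n)=4(u_m,u_n).
\label{eq_bochner}
\end{equation}
We introduce
\[
R_m=\sum_{n\sim m}\frac{c_n}{c_m},\qquad
V_m=\sum_{n\sim m}\frac{W_n}{W_m},
\]
and $J_m=\frac14\sum_nc_n\|\nabla_nu_m\|^2$, where the last sum runs over
the moves commuting with $m$. The scalar product of Eq.~\ref{eq_kirch}
with $u_m$, together with Eq.~\ref{eq_bochner} and the Cauchy-Schwarz
inequality, yields
\begin{equation}
W_m+J_m=-\sum_{n\sim m}c_n(u_m,u_n)\le W_m\sqrt{R_mV_m}.
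\label{eq_local}
\end{equation}
Thus $R_mV_m\ge1$ whenever $W_m>0$. Each move interferes with at most $z$
others, so that
\begin{equation}
Q[V]\le z,\qquad Q[\ln R]\ge-Q[\ln V]\ge-\ln z .
\label{eq_V}
\end{equation}

We abbreviate $\eta=\beta E_f$ and $s=\beta^2\kappa$. The variance of
$X_m-X_n$ is at least $2\kappa$, and therefore
\[
\langle\sqrt{c_mc_n}\rangle
=\sqrt{\nu_m\nu_n}\,e^{-\beta^2{\rm Var}(X_m-X_n)/8}
\le\sqrt{\nu_m\nu_n}\,e^{-s/4}.
\]
By Eq.~\ref{eq_z}, $\sum_{n\sim m}\sqrt{\nu_n/\nu_m}\le z$. Using
$\sqrt{R_m}\le\sum_{n\sim m}\sqrt{c_n/c_m}$ we obtain
\begin{equation}
\langle\sqrt{R_m}\rangle_m\le z\,e^{-s/4},\qquad
\langle R_m\rangle_m\le z .
\label{eq_R}
\end{equation}
Equation~\ref{eq_gibbs} with $g=\sqrt R$, combined with Eq.~\ref{eq_V},
now gives
\begin{equation}
\eta\ge\frac s4-\frac32\ln z .
\label{eq_low}
\end{equation}
This is the second lower bound in Eq.~\ref{eq_main}.

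At high temperature Eq.~\ref{eq_low} is empty, and we estimate $G_{mm}$
directly. For given $m$ take $\phi=-u_m/2$, so that $\nabla_m\phi=u_m$.
The family $\gamma=(\sqrt{c_n}\nabla_n\phi)$ lies in the range of $Y$ and
satisfies $a^m\cdot\gamma=W_m$. We split its norm into the parts from $m$,
from the commuting moves and from the interfering moves. With
Eq.~\ref{eq_local},
\[
|\gamma|^2\le W_m+J_m+R_mW_m\le W_m\left(R_m+\sqrt{R_mV_m}\right).
\]
Consequently
\[
G_{mm}\ge\frac{(a^m\cdot\gamma)^2}{|\gamma|^2}
\ge\frac{W_m}{R_m+\sqrt{R_mV_m}} .
\]
Both $K-\kappa{\bf 1}$ and $G$ are positive semidefinite, so
$\sum_{m,n}K_{mn}G_{mn}\ge\kappa\sum_mG_{mm}$. Equation~\ref{eq_Ef} and
Jensen's inequality give
\begin{equation}
\frac{\eta}{2s}\ge Q\Big[\frac1{R+\sqrt{RV}}\Big]
\ge e^{-Q[\ln(R+\sqrt{RV})]} .
\label{eq_high0}
\end{equation}
To separate $R$ from $V$ put $\mu=\sqrt{1+3V/z}-1$. From
$\sqrt{RV}\le(\mu R+V/\mu)/2$ and $V=z\mu(2+\mu)/3$ follows
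\[
R+\sqrt{RV}\le(R+z/3)(1+\mu/2).
\]
Equations~\ref{eq_gibbs} and \ref{eq_R} give
$Q[\ln(R+z/3)]\le\eta+\ln(4z/3)$. The function $\ln(1+\mu/2)$ is concave
and increasing in $V$, so its average is at most $\ln(3/2)$ by
Eq.~\ref{eq_V}. Inserting both estimates into Eq.~\ref{eq_high0} we find
\begin{equation}
\eta\,e^{\eta}\ge s/z .
\label{eq_high}
\end{equation}

Equations~\ref{eq_low} and \ref{eq_high} together cover all temperatures.
With $w=s/\eta$ they read $(w-4)\eta\le6\ln z$ and $\ln(w/z)\le\eta$. If
$w\ge2z+4$, they would imply
\begin{equation}
2z\ln(2+4/z)\le6\ln z .
\label{eq_contra}
\end{equation}
Since $\ln(1+2/z)\ge2/(z+1)$, the left hand side is at least $2z\ln2+3$
for $z\ge3$. But the maximum of $6\ln z-2z\ln2$, reached at $z=3/\ln2$, is
less than $2.8$. So Eq.~\ref{eq_contra} is false and $\eta>s/(2z+4)$. This
completes the proof of Eq.~\ref{eq_main}.

\section{Discussion}

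Integration of Eq.~\ref{eq_main} gives, for $\beta_2>\beta_1$,
\begin{equation}
e^{-v(\beta_2^2-\beta_1^2)}\le\frac{f(\beta_2)}{f(\beta_1)}
\le e^{-\kappa(\beta_2^2-\beta_1^2)/(4z+8)} .
\label{eq_int}
\end{equation}
The number of configurations does not enter. In cases (a) and (b) the
inequalities therefore carry over to any limit of $f(T)$ for large
systems. In case (c) the size enters the second lower bound of
Eq.~\ref{eq_main} only through $\ln z$.

If the jump rate follows an Arrhenius law, $E_D$ is confined between two
linear functions of $1/T$, both with positive slope. The drop of $D$ below
the Arrhenius line, seen in Ref.~\onlinecite{KS} over a limited range,
then continues to all lower temperatures. On the other hand $D$ cannot
vanish at a finite temperature, as it would for a Vogel-Fulcher law.

For independent saddles the bounds can be improved at most by numerical
factors. On a ring of many equivalent sites $\sigma$ is a harmonic mean and
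$f\to e^{-\beta^2v}$, so the constant 2 of the upper bound is optimal. For
two sites joined by $z+1$ jumps of equal attempt frequency, with non-zero
displacements adding up to zero, Eq.~\ref{eq_Ef} gives
$E_f\simeq2\beta v/(z+1)$ at high temperature. The order $1/z$ of the
first lower bound is thus correct. For a ring of two sites
\[
f=e^{-\beta^2v/4}\left\langle1/\cosh[\beta(X_1-X_2)/2]\right\rangle ,
\]
and $E_f\simeq\beta v/2$ at low temperature. The coefficient $1/4$ of the
second lower bound is within a factor of two of the best possible one.

Equation~\ref{eq_main} also bears on the origin of $E_f$. The difference
between the forward and the reverse barrier of one jump is
$\epsilon(x^m)-\epsilon(x)$. It can be changed at will without changing
$f$. In equilibrium the asymmetry emphasized in Ref.~\onlinecite{AM} can
thus act only together with a spread of the saddle energies. By the upper
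bound such a spread is necessary for $E_f>0$, and by the lower bound a
local spread is sufficient.

As an illustration we take the values of Ref.~\onlinecite{KS} for Cu in
the glass, $E_D=1.1$~eV and $E_{\rm jump}=0.82$~eV, at $T\approx950$~K.
The upper bound requires $\sqrt v\gtrsim0.1$~eV, whatever the geometry and
the correlations. For twelve neighbors, $z=22$, the lower bound requires
$\sqrt\kappa\lesssim0.5$~eV. These numbers inherit the large uncertainty
of the fits. The alternative fit of that work, which includes the data at
800~K, gives $E_D=0.75$~eV and hence a negative $E_f$. Within the class of
Eq.~\ref{eq_class}, with a common distribution, this is excluded in
equilibrium. That is consistent with the suspicion of the authors that
these samples were not sufficiently aged.

The results are statements about equilibrium Markov hopping. They do not
cover aging, or the values $f>1$ found for Cu in the liquid. The
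exponential shape in Eq.~\ref{eq_KS} is allowed but not derived. We have
not shown that $E_f$ itself is monotonic in $T$. Finally, the lower bound
is independent of $N$ for atoms with hard cores and quenched barriers. For
soft interactions, where a saddle energy depends on the whole
configuration, we have only the weaker form of case (c).

\section{Summary}

We have shown that two findings on diffusion in metallic glasses are
linked. For saddle energies built from independent terms and a correlated
Gaussian part, a temperature independent shape of the jump-length
distribution implies a correlation factor which falls monotonically on
cooling. For Gaussian saddles its activation energy is bounded from above
and below by multiples of $1/T$. The bounds depend only on the total
variance, on its uncorrelated part and on the number of interfering moves.
They need no expansion in the disorder and no effective medium
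approximation, and they hold for collective jumps in a dense system of
atoms with hard cores.

\end{document}
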